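\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Klyachko models for standard modules}
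\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We compute the dimension of the space of Klyachko functionals on every standard module of $\GL_n(F)$, where $F$ is a non-archimedean local field. The answer is expressed through matchings of right-aligned segments, and is a sum of dimensions of explicit finite algebras. As an application, we extend the classification of distinguished ladder representations, due to Mitra, Offen and Sayag, to reducible products of ladder representations. Their results on standard modules were conditional on a combinatorial hypothesis. We make these results unconditional, and we show that the hypothesis itself is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field whose characteristic is not $2$, and let $G_n=\GL_n(F)$. Write $N_r$ for the group of upper triangular unipotent matrices in $G_r$, and fix a non-degenerate character $\psi$ of $N_r$. For $n=2k+r$ the Klyachko subgroup of $G_n$ is
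\[
H_{2k,r}=\left\{\begin{pmatrix} h& *\\ 0&u\end{pmatrix}: h\in \Sp_{2k}(F),\ u\in N_r\right\},
\]
and $\psi$ is extended to it through $u$. A representation $\pi$ is $(H_{2k,r},\psi)$-distinguished if $\Hom_{H_{2k,r}}(\pi,\psi)\ne0$. When $r=0$ we say that $\pi$ is $\Sp$-distinguished.

The study of these functionals over $F$ began with Heumos and Rallis \cite{HR}. Offen and Sayag proved uniqueness and disjointness for irreducible representations \cite{OS2}, and found the model of every irreducible unitary representation \cite{OS1}. Mitra, Offen and Sayag then classified the distinguished ladder representations \cite[Theorems 1.2 and 1.3]{MOS}. Their criterion asks that consecutive segments of the ladder form right-aligned pairs.

They also proposed to approach the admissible dual by first classifying the distinguished standard modules. In this direction they obtained a necessary condition for $r=0$, under a combinatorial hypothesis \cite[Theorem 1.4]{MOS}. Sharma \cite{Sh} recently proved the hypothesis in further cases and left the general case open.

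In this paper we show that right-aligned pairs govern all standard modules and all Klyachko subgroups, and we determine the exact multiplicities.

\subsection{Main Results}

We write segments of cuspidal representations as intervals $[a,e]$ of integers, so that twisting by $\nu=|\det|$ adds $1$ (see \S\ref{ss:seg}). Let $\m=\{\Delta_1,\dots,\Delta_t\}$ be a multi-set of segments, in which $\Delta$ has multiplicity $\m(\Delta)$. Its standard module $\lambda(\m)$ is a representation of $G_{\deg\m}$, with Langlands quotient $L(\m)$. We say that $\m$ is of \emph{Speh type} if $\m=\n+\nu^{-1}\n$ for some $\n$.

Following \cite{MOS}, a segment $[a',e']$ is \emph{right-aligned} with $[a,e]$ if $e'=e-1$ and $a'<a$. A \emph{matching} of $\m$ is a set of disjoint pairs $(i,j)$ of indices such that $\Delta_j$ is right-aligned with $\Delta_i$. We call $\Delta_i$ the \emph{upper} and $\Delta_j$ the \emph{lower} segment of the pair. The multi-set $\n$ of upper segments is the \emph{core} of the matching, and $\deg\n$ is the \emph{degree} of the matching. Different matchings may have the same core.

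Let $\n$ be a core. For each segment $\Delta$, let $g_\Delta$ be a monic polynomial in $T$ of degree $\n(\Delta)$ with indeterminate coefficients. Let $R(\m,\n)$ be the commutative $\C$-algebra generated by these coefficients, subject to the relations
\begin{equation}\label{eq:R}
g_\Delta\ \big|\ T^{\m(\Delta)},\qquad\quad
\prod_{a\le x}g_{[a,e]}\prod_{a\le x+1}g_{[a,e+1]}\ \Big|\ \prod_{a\le x}T^{\m([a,e])}
\end{equation}
for all $\Delta$ and all $x\le e$. Here a divisibility means that the remainder vanishes. The algebra $R(\m,\n)$ is non-zero, local and finite dimensional.

\begin{theorem}\label{thmA}
{\bf Klyachko functionals on standard modules} (See \S\ref{s:mult}):
Let $\m$ be any multi-set of segments and let $\deg\m=2k+r$. Then
\[
\dim\Hom_{H_{2k,r}}(\lambda(\m),\psi)=\sum_{\n}\dim R(\m,\n),
\]
where $\n$ runs over the cores of $\m$ of degree $k$.
\end{theorem}

\begin{corollary}\label{corA}
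\begin{enumerate}
\item The module $\lambda(\m)$ is $(H_{2k,r},\psi)$-distinguished if and only if $\m$ has a matching of degree $k$.
\item If $\m$ has no repeated segment, the multiplicity is the number of cores of degree $k$.
\item The space $\Hom_{\Sp}(\lambda(\m),1)$ is one dimensional if $\m$ is of Speh type, and is zero otherwise.
\end{enumerate}
\end{corollary}

For $r>0$ the multiplicities are unbounded. For example, consider the principal series $\nu\times\dots\times\nu\times1\times\dots\times1$, with $a$ factors $\nu$ and $b$ factors $1$. Its multiplicity is the length of the scheme of monic divisors of $T^{\min(a,b)}$ of degree $k$, which is $\binom{\min(a,b)}{k}$.

A \emph{ladder} is a multi-set whose segments lie on one cuspidal line and can be listed with strictly decreasing beginnings and strictly decreasing ends. The next theorem concerns quotients of standard modules that are in general reducible.

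\begin{theorem}\label{thmB}
{\bf Products of ladder representations} (See \S\ref{s:ladder}):
Let $\m_1,\dots,\m_l$ be ladders such that no segment of $\m_i$ precedes a segment of $\m_j$ for $i<j$. Put $\m=\m_1+\dots+\m_l$ and $\pi=L(\m_1)\times\dots\times L(\m_l)$.
\begin{enumerate}
\item The space $\Hom_{\Sp}(\pi,1)$ is one dimensional if $\m$ is of Speh type, and is zero otherwise.
\item Suppose that $\m_1,\dots,\m_l$ are consecutive pieces of a ladder $\m=\{\Delta_1,\dots,\Delta_t\}$. Then $\dim\Hom_{H_{2k,r}}(\pi,\psi)$ is the number of matchings of $\m$ of degree $k$ with the following property: $\Delta_{i+1}$ is matched whenever it precedes $\Delta_i$ and lies in the same piece as $\Delta_i$.
\end{enumerate}
\end{theorem}

The case $l=1$ is the classification \cite[Theorems 1.2 and 1.3]{MOS}. For instance, in a proper ladder all of $\Delta_2,\dots,\Delta_t$ must be matched, which forces the pairs $(t-1,t),(t-3,t-2),\dots$.

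Corollary \ref{corA}(3) removes the hypothesis from \cite[Theorem 1.4(1)]{MOS}. It also removes it from \cite[Theorem 1.4(2)]{MOS}, on irreducible products of ladder representations (see Corollary \ref{cor:pure}). This could not have been done by proving the hypothesis.

\begin{theorem}\label{thmC}
{\bf The combinatorial hypothesis fails} (See \S\ref{s:hyp}):
The multi-set
\[
\m=\{[1,2],[0,1],[0,1],[0,1],[-1,0],[1,1],[0,0]\}
\]
is a counterexample to both Hypothesis 8.5 and Hypothesis 8.6 of \cite{MOS}.
\end{theorem}

We do not decide in general when a functional on $\lambda(\m)$ descends to $L(\m)$. For $r>0$, the only products of ladders that we treat are standard modules and those of Theorem \ref{thmB}(2).

\subsection{Proofs and Methods}

Counting relevant orbits overestimates the multiplicity, because the contribution of an orbit can be cancelled by other orbits. We capture the cancellation by a support property. The segments with the smallest beginning form an irreducible generic representation, and a Klyachko functional cannot pair two parts of it with each other. We remove the smallest cuspidal representation from the support, restore the standard order, and repeat.

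We carry this out for the universal unramified deformation of $\lambda(\m)$. The result is a filtration of the coinvariants indexed by the cores. Each layer is a quotient of a reduced complete intersection, and explicit functionals at generic points show that it is the whole ring. The supports of two layers meet in codimension at least two, so the filtration splits. Theorem \ref{thmA} follows by specialization.

\subsection{Related Works}

The orbit calculations for the symplectic group come from \cite{Of}, in the form given in \cite[\S\S3--4]{MOS}. Removal of extremal segments also appears in \cite[\S12]{MOS} and in \cite{Sh}. We handle families through the Gelfand--Graev representation, following Bushnell and Henniart \cite{BH} and Helm \cite{He}. The families $L(\Delta;f)$ below are analogues of the standard modules for quiver Hecke algebras in \cite{BKM}.

The passage from a standard module to a ladder representation uses the description of the kernel by Lapid and M\'inguez \cite{LM}, as in \cite[\S10]{MOS}. The example of Theorem \ref{thmC} contains a five-segment multi-set from \cite{Sh}. Sharma showed that this smaller multi-set has a relevant decomposition in every order with non-increasing ends, although it is not a counterexample.

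\subsection{Structure of the Paper}

We fix notation in \S\ref{s:not} and construct the families in \S\ref{s:fam}. The geometric arguments are in \S\ref{s:geom}, and they give the filtration of \S\ref{s:filt}. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in \S\ref{s:mult}, \S\ref{s:ladder} and \S\ref{s:hyp}. The last of these sections is independent of the others.

\section{Notation and preliminaries}\label{s:not}

Parabolic induction, written $\times$, and Jacquet functors are normalized. By the geometric lemma we mean \cite[\S2.12 and Theorem 5.2]{BZ2}.

\subsection{Segments}\label{ss:seg}

\subsubsection{}
Only finitely many cuspidal representations occur in a given multi-set. We label them $\rho_y$, with $y\in\Z$, in such a way that $\rho_x\simeq\nu\rho_y$ if and only if $x=y+1$. This is possible for any number of cuspidal lines. We call the labels \emph{letters}, and we write $[y]=[y,y]$.

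A \emph{content} is a multi-set $c=(c_y)$ of letters. If $\rho_y$ is a representation of $G_{d_y}$, we put $\deg c=\sum c_yd_y$. The content of an irreducible representation is its cuspidal support, counted with multiplicities. We write $\cont\m$ for the sum of the contents of the segments of $\m$, and $\deg\m$ for its degree. The number of segments of $\m$ is $|\m|$.

\subsubsection{}
The representation $L([a,e])$ is the irreducible quotient of $\rho_a\times\dots\times\rho_e$. Its non-zero Jacquet modules along maximal standard parabolic subgroups are $L([x,e])\boxtimes L([a,x-1])$ \cite[\S9.5]{Z}. Thus a final part of the segment goes to the first factor.

We say that $[a,e]$ \emph{precedes} $[a',e']$ if $a<a'\le e+1$ and $e<e'$. Two segments are \emph{linked} if one precedes the other. An order on $\m$ is \emph{standard} if no segment precedes a later one, and then $\lambda(\m)=L(\Delta_1)\times\dots\times L(\Delta_t)$. Orders with non-increasing ends, or with non-increasing beginnings, are standard. If no two segments are linked, then $\lambda(\m)$ is irreducible and generic \cite[Theorem 9.7]{Z}.

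\subsubsection{}
A sub-multi-set $\n$ of $\m$ is a core if and only if
\begin{equation}\label{eq:hall}
\sum_{a\le x}\n([a,e])+\sum_{a\le x+1}\n([a,e+1])\le\sum_{a\le x}\m([a,e])\qquad(x\le e).
\end{equation}
Necessity is clear. For sufficiency, choose partners for the segments of $\n$ that end at $e+1$, in order of increasing beginning. For a core $\n$ we put
\[
c(\n)=\cont\m-\cont\n-\cont\nu^{-1}\n .
\]
This is a content of degree $\deg\m-2\deg\n$.

\subsection{Families}

\subsubsection{}
A \emph{coefficient ring} is a complete Noetherian local $\C$-algebra $B$ with residue field $\C$. We write $\jj$ for its maximal ideal. For $s\in\jj$ we have the character $\nu^s=\exp(s\log\nu)$.

A \emph{Weierstrass polynomial} is a monic polynomial in $B[T]$ that reduces to a power of $T$. For such a polynomial $f$, let $B[f=uw]$ be the universal $B$-algebra over which $f$ is a product of monic polynomials $u$ and $w$ of prescribed degrees. It is a coefficient ring, free of rank $\binom{\deg f}{\deg u}$ over $B$.

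\subsubsection{}
Let $M$ be a product of groups $G_n$. A \emph{family} over $B$ is a smooth $B[M]$-module $V$ that lies in finitely many Bernstein components, and whose invariants under each compact open subgroup are finitely generated over $B$. Its \emph{fiber} is $V/\jj V$. Families are preserved by parabolic induction and by Jacquet functors. Tensor products of families are taken over $B$.

The Bernstein center $\ZZ$ acts on a family through a finite $B$-algebra. Hence the family is a direct sum of \emph{components}, according to the contents of the constituents of its fiber.

By \cite{BD}, the completion $\Lambda_c$ of $\ZZ$ at a content $c$ is the ring of power series in the twisting exponents of the cuspidal factors, symmetric in the exponents of equal factors. A local homomorphism $\Lambda_c\to B$ is therefore a tuple of Weierstrass polynomials $P_y$ of degrees $c_y$. The roots of $P_y$ are the exponents of $\rho_y$.

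\subsubsection{}
Let $\Gamma=\Gamma_M$ be the compactly induced Gelfand--Graev representation of $M$. We use two facts.
\begin{enumerate}
\item[(W1)] Each Bernstein component of $\Gamma$ is finitely generated and projective, and its endomorphism ring is the corresponding factor of $\ZZ$ (\cite[Theorems 4.2 and 4.3]{BH}, \cite[\S8]{CS}).
\item[(W2)] A Jacquet module of $\Gamma$ is isomorphic to the Gelfand--Graev representation of the Levi subgroup \cite[Theorem 2.2]{BH}.
\end{enumerate}
Put $\Wh(V)=\Hom_M(\Gamma,V)$. On families this functor is exact, commutes with change of coefficients, and satisfies $\Wh(V_1\times V_2)=\Wh(V_1)\otimes\Wh(V_2)$. Its value on an irreducible representation is one dimensional if the representation is generic, and is zero otherwise.

\subsection{Derivatives}

\subsubsection{}
Let $V$ be a family on $G_n$. Take its Jacquet module on $G_{n-jd_y}\times G_{jd_y}$, project to the components in which the second factor has content $j[y]$, and apply $\Wh$ to the second factor. We call the result $D_y^jV$. For a content $c$, let $D^c$ be the composite of the functors $D_y^{c_y}$, \emph{with the smallest letter applied first}.

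The functor $D^c$ is exact, and $\Lambda_c$ acts on it. The geometric lemma gives a Leibniz rule. Namely, $D^c(V_1\times V_2)$ has a functorial filtration with quotients $D^{c'}V_1\times D^{c''}V_2$, where $c'+c''=c$. On such a quotient, $P_y$ is the product of the polynomials coming from the two factors.

\subsubsection{}
Let $n=2k+r$. We write $\Sc_k(V)$ for the $\Sp_{2k}(F)$-coinvariants of the Jacquet module of $V$ on $G_{2k}\times G_r$. It is a representation of $G_r$. The functors $D^c$ also apply, with the same definition, to $G_r$-subquotients of such Jacquet modules, and they commute with taking coinvariants. For $\deg c=r$ we put
\[
\FF_c(V)=(D^cV)_{\Sp_{2k}(F)}=D^c\Sc_k(V).
\]
This is a module over $B\hot\Lambda_c$. The functor $\FF_c$ is right exact and commutes with change of coefficients.

\begin{lemma}\label{lem:count}
If $\pi$ has finite length, then $\dim\Hom_{H_{2k,r}}(\pi,\psi)=\sum_{\deg c=r}\dim\FF_c(\pi)$.
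\end{lemma}

\begin{proof}
The representation $\Sc_k(\pi)$ has finite length, by multiplicity one for symplectic models \cite{HR,OS2}. The left hand side is the number of its generic constituents. It therefore suffices to show, for an irreducible $\sigma$ of content $c$, that $\dim D^c\sigma$ is $1$ if $\sigma$ is generic and $0$ otherwise.

Every such $\sigma$ occurs in the product $I$ of the cuspidal representations of $c$, taken in decreasing order. The Leibniz rule gives $\dim D^cI=1$. The socle of $I$ is the generic irreducible representation of content $c$ \cite[Theorems 6.1 and 9.7]{Z}. By Frobenius reciprocity, $D^c$ does not vanish on it.
\end{proof}

\section{Standard modules in families}\label{s:fam}

\subsection{Purely generic families}
We call a family \emph{purely generic} if all constituents of its fiber are generic.

\begin{lemma}\label{lem:rigid}
A purely generic family $V$ is the quotient of $\Gamma\otimes_\ZZ\Wh(V)$ by its largest submodule killed by $\Wh$. In particular, $V$ is determined by the $B\otimes\ZZ$-module $\Wh(V)$.
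\end{lemma}

\begin{proof}
By (W1), the map $\Gamma\otimes_\ZZ\Wh(V)\to V$ becomes an isomorphism after applying $\Wh$. Its cokernel is purely generic and is killed by $\Wh$, so it vanishes by Nakayama's lemma. A non-zero submodule of $V$ has non-zero image in some $V/\jj^NV$, so it is not killed by $\Wh$. This identifies the kernel.
\end{proof}

\subsubsection{}
Let $\Delta$ be a segment and let $f$ be a Weierstrass polynomial of degree $\alpha$. We denote by $L(\Delta;f)$ the purely generic family with $\Wh\simeq B$ on which the center acts by $P_y=f$ for all $y\in\Delta$. It is unique by Lemma \ref{lem:rigid}. If $f=\prod(T-s_i)$, it is $L(\Delta)\nu^{s_1}\times\dots\times L(\Delta)\nu^{s_\alpha}$.

To construct it in general, it suffices to treat the universal polynomial, over the ring $B$ of symmetric power series in $s_1,\dots,s_\alpha$. Take the quotient of $\Gamma\otimes_\ZZ B$ by its largest submodule killed by $\Wh$. The ring $\C[[s_1,\dots,s_\alpha]]$ is free over $B$, so this construction commutes with extension to that ring, where it gives the above product. Hence we obtain a flat family with fiber $L(\Delta)\times\dots\times L(\Delta)$. For the empty segment we put $L(\emptyset;f)=B$.

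\subsubsection{}
Lemma \ref{lem:rigid} shows that $L(\Delta;f)\times L(\Delta;f')\simeq L(\Delta;ff')$, and that the families attached to unlinked segments commute. Let $f=(f_\Delta)$ be a tuple of Weierstrass polynomials with $\deg f_\Delta=\m(\Delta)$. We define $\lambda(f)$ as the product of the $L(\Delta;f_\Delta)$ in a standard order. It does not depend on that order, and its fiber is $\lambda(\m)$.

\subsection{Jacquet modules}

\begin{lemma}\label{lem:jac}
Let $\Delta=[b,e]$ and $0\le j\le\deg f$. Put $B'=B[f=uw]$, where $\deg u=j$.
\begin{enumerate}
\item The component of the Jacquet module of $L(\Delta;f)$ whose first factor has content $j\Delta$ is the family $L(\Delta;u)\boxtimes L(\Delta;w)$ over $B'$.
\item $D_b^jL(\Delta;f)$ is the family $L([b+1,e];u)\times L(\Delta;w)$ over $B'$, with $P_b=u$ for the removed letters.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $f$ is universal, of degree $\alpha$. Let $V$ be the component of the Jacquet module that occurs in the statement, and let $M$ be the Levi subgroup.

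Extend scalars to $\C[[s_1,\dots,s_\alpha]]$. By the geometric lemma, $V$ then has a filtration indexed by the subsets $I\subset\{1,\dots,\alpha\}$ of size $j$. The quotient attached to $I$ has the asserted form, with $u=\prod_{i\in I}(T-s_i)$. Thus $V$ is purely generic, and $\Wh(V)$ is free of rank $\binom\alpha j$ over $B$.

Over the fraction field, the center $\ZZ_M$ acts on these quotients by distinct characters. It follows that $B\otimes\ZZ_M$ acts on $\Wh(V)$ through its quotient $B'$. Moreover, $L(\Delta;f)$ is a quotient of $\Gamma\otimes_\ZZ B$, so (W2) shows that $\Wh(V)$ is cyclic over $B\otimes\ZZ_M$. Comparing ranks gives $\Wh(V)\simeq B'$. Now apply Lemma \ref{lem:rigid} to $M$.
\end{proof}

\section{The geometric lemma}\label{s:geom}

\subsection{The support of a functional}

\begin{lemma}\label{lem:gen}
If $Q$ is a purely generic family, then $\Sc_j(Q)=0$ for all $j\ge1$.
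\end{lemma}

\begin{proof}
By Lemma \ref{lem:rigid} and (W2), it suffices to show that $\Gamma_{G_{2j}}$ has no $\Sp_{2j}(F)$-coinvariants. This is the argument behind the disjointness of Whittaker and symplectic models \cite{HR}, and we recall it. By \cite[Theorem 6.9]{BZ1}, it is enough that $\psi$ be non-trivial on the stabilizer in $N_{2j}$ of every symplectic form.

Each $N_{2j}$-orbit contains a form that pairs the basis vectors according to a fixed point free involution $\tau$. Let $i$ be minimal with $\tau(i+1)\le i$. If $\tau(i+1)=i$, the form is fixed by the matrices $1+xE_{i,i+1}$. Otherwise $\tau(i+1)<i<i+1<\tau(i)$, and the form is fixed by the matrices $1+x(E_{i,i+1}+\gamma E_{\tau(i+1),\tau(i)})$ for a suitable $\gamma$. In both cases $\psi$ is non-trivial on these matrices.
\end{proof}

\subsubsection{}
Let $E=F^n$, and let $E_0=F^{2k}\subset E$ carry its symplectic form $\omega$. Let $H^0$ be the group of automorphisms of $E$ that preserve $(E_0,\omega)$ and act trivially on $E/E_0$. Put $\widetilde H=H^0\rtimes G_r$. Up to normalization, $\Sc_k$ is the functor of $H^0$-coinvariants, so it is defined on representations of $\widetilde H$.

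We realize $X\times Q$ as a space of sections over a Grassmannian of subspaces $W\subset E$, with $X$ attached to $W$ and $Q$ attached to $E/W$. Let $\CC$ be the set of $W$ for which $W\cap E_0$ is coisotropic in $E_0$. Equivalently, the bivector dual to $\omega$ has zero image in $\bigwedge^2(E/W)$. Thus $\CC$ is closed and $\widetilde H$-stable. We write $(X\times Q)|_\CC$ for the quotient obtained by restricting sections to $\CC$.

\begin{proposition}\label{prop:supp}
If $\Sc_j(Q)=0$ for all $j\ge1$, then $\Sc_k(X\times Q)=\Sc_k((X\times Q)|_\CC)$.
\end{proposition}

\begin{proof}
The group $\widetilde H$ has finitely many orbits on the Grassmannian. The $H^0$-coinvariants of the sections over the orbit of $W$ are induced from the coinvariants of the fiber $X\otimes Q$ under the stabilizer of $W$ in $H^0$, twisted by a modulus character. We show that the latter vanish if $W\notin\CC$.

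Put $W_0=W\cap E_0$ and $W_1=W_0\cap W_0^\perp$, and write $W_0^\perp=W_1\oplus W_2$. Then $W_2$ is symplectic, of dimension $2j>0$. Choose a complement $C$ of $E_0$ in $E$ that contains a complement of $W_0$ in $W$. Let $J\subset H^0$ be generated by the following elements:
\begin{itemize}
\item the group $\Sp(W_2)$, acting trivially on $W_2^\perp\oplus C$;
\item the maps $v\mapsto v+\omega(v,w_1)w_2+\omega(v,w_2)w_1$ of $E_0$, with $w_i\in W_i$, extended by the identity on $C$;
\item the maps $1+\varphi$, with $\varphi\in\Hom(E/(E_0+W),W_2)$.
\end{itemize}
The group $J$ fixes $W$ pointwise. Since $W_1^\perp=W_0+W_2$, it acts on $E/W$ as the full group $\Sp(W_2)\ltimes\Hom(E/(W+W_2),W_2)$. It is generated by unipotent elements, so modulus characters are trivial on it. The $J$-coinvariants of the fiber are therefore $X\otimes\Sc_j(Q)=0$.
\end{proof}

\subsection{Pairing off the last factor}

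Let $U$ be a family on $G_h$ and let $Y$ be a family on $G_m$. Take the Jacquet module of $Y$ on $G_h\times G_{m-h}$, twist its first factor by $\nu^{-1}$, and tensor it with the representation $g\mapsto U({}^tg^{-1})$ of $G_h$. We denote the $G_h$-coinvariants of the result by $\langle Y,U\rangle$. This is a family on $G_{m-h}$, taken to be zero if $m<h$.

If $m=h$, $U$ is irreducible and $Y$ has finite length, then the dual of $\langle Y,U\rangle$ is $\Hom(Y,\nu U)$. This follows from the theorem of Gelfand and Kazhdan \cite{GK}.

In the next two lemmas we fix a letter $b$ and Weierstrass polynomials $u_e$ for $e\ge b$. We put $U=\prod_eL([b,e];u_e)$, a family on $G_h$.

\begin{lemma}\label{lem:pair}
Let $X$ and $S$ be families, and let $c$ be a content with $c_b=0$. Then the $B\hot\Lambda_c$-module $D^c\Sc_k\big((X\times(S\times U))|_\CC\big)$ is a quotient of $\FF_c(\langle X,U\rangle\times S)$.
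\end{lemma}

\begin{proof}
Realize $X\times S\times U$ on flags $W\subset W'$, with $U$ attached to $E/W'$, and stratify by the codimension of $W'+E_0$. Suppose that this codimension is positive. By the geometric lemma, the $G_r$-factor of the Jacquet module of the stratum then involves a non-empty initial part of a segment of $U$. Its content contains $b$, so $D^c$ kills it. By right exactness, only the open stratum $W'+E_0=E$ needs to be considered.

If $W\cap E_0$ is coisotropic, then so is $W'\cap E_0$. The subspaces $W'$ in the open stratum with this property form a single $\widetilde H$-orbit $\Omega$. For $W'\in\Omega$, the space $I=(W'\cap E_0)^\perp$ is isotropic of dimension $h$. The stabilizer of $W'$ acts on $W'$ through the parabolic subgroup fixing $I$, and its image contains the unipotent radical.

For a representation $Y$ attached to $W'$, the functor $\Sc_k$ takes the sections of $Y\times U$ over $\Omega$ to $\Sc_{k-h}(\langle Y,U\rangle)$. Indeed, first apply the geometric lemma to the open stratum. Then apply the closed orbit computation for $\Sp_{2k}(F)$ \cite[Lemmas 3.7, 4.1 and 4.3]{MOS}, which supplies the twist by $\nu$. This identification is functorial in $Y$, viewed as a representation of the parabolic subgroup fixing $I$.

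Now take $Y=X\times S$. If $W\in\CC$ and $W\subset W'$, then $I\subset(W\cap E_0)^\perp\subset W$. We may therefore replace $Y$ by its restriction to the closed set of $W$ containing $I$. The Jacquet module of this restriction is the term of the geometric lemma in which the factor $G_h$ comes entirely from $X$. Its pairing with $U$ is $\langle X,U\rangle\times S$.
\end{proof}

\begin{lemma}\label{lem:top}
Let $X=\lambda(f)$, where all the segments begin after $b$. Let $B'$ be the quotient of $B$ by the relations $u_e\mid f_{[b+1,e+1]}$. Let $f'$ be obtained from $f$ by dividing each $f_{[b+1,e+1]}$ by $u_e$. Then $\langle X,U\rangle$ is a quotient of the family $\lambda(f')$ over $B'$. In particular, it vanishes if $B'=0$.
\end{lemma}

\begin{proof}
Order the factors of $X$ by non-increasing ends. The Jacquet module of $X$ has a filtration indexed by the choice, for each $\Delta$, of a multi-set of final parts of the copies of $\Delta$. Let $\mathfrak t$ be the sum of these multi-sets. Modulo $\jj$, the first factor of the corresponding quotient is filtered by copies of the standard module $\lambda(\mathfrak t)$.

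The fiber of $U$ is an irreducible representation $L(\mathfrak u)$. By Nakayama's lemma, the quotient pairs to zero with $U$ unless $\mathfrak t=\nu\mathfrak u$. The segments of $\nu\mathfrak u$ begin at $b+1$, so they must then be entire segments of $X$. Hence at most one quotient contributes, and there is none if some $\deg u_e$ exceeds $\deg f_{[b+1,e+1]}$.

By Lemma \ref{lem:jac}(1), the contributing quotient is
\[
\Big(\prod_eL([b+1,e+1];u'_e)\Big)\boxtimes\lambda(f').
\]
It is defined over the ring of factorizations $f_{[b+1,e+1]}=u'_ef'_{[b+1,e+1]}$ with $\deg u'_e=\deg u_e$. The pairing of the first factor with $U$ is a cyclic module over this ring, again by Nakayama's lemma. Transposition acts trivially on the Bernstein center. So on this module $\prod_{e\ge y}u'_e=\prod_{e\ge y}u_e$ for every $y\ge b$, and therefore $u'_e=u_e$ for every $e$. The pairing is thus a quotient of $B'$.
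\end{proof}

\section{A filtration indexed by cores}\label{s:filt}

Let $f=(f_\Delta)$ be a tuple of Weierstrass polynomials over $B$ with $\deg f_\Delta=\m(\Delta)$. For a core $\n$, let $B_\n$ be the $B$-algebra defined by the relations \eqref{eq:R}, with each $T^{\m(\Delta)}$ replaced by $f_\Delta$. It is finite over $B$, and $B_\n/\jj B_\n=R(\m,\n)$. Over $B_\n$ we have the polynomials
\begin{equation}\label{eq:pool}
p_{x,e}=\prod_{a\le x}f_{[a,e]}\Big/\Big(\prod_{a\le x}g_{[a,e]}\prod_{a\le x+1}g_{[a,e+1]}\Big)\qquad(x\le e).
\end{equation}
We make $B_\n$ into a $\Lambda_{c(\n)}$-algebra by putting $P_x=\prod_{e\ge x}p_{x,e}$.

\begin{proposition}\label{prop:filt}
The $B\hot\Lambda_c$-module $\FF_c(\lambda(f))$ has a filtration with one layer for each core $\n$ such that $c(\n)=c$. The layer attached to $\n$ is a quotient of the $B\hot\Lambda_c$-module $B_\n$.
\end{proposition}

\begin{proof}
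We use induction on $\deg\m$, for all $B$ at once. The case $\m=0$ is trivial, and we may assume that $c\le\cont\m$. Let $b$ be the smallest letter of $\m$. Write $\lambda(f)=X\times Y$, where $Y$ is the product of the $L([b,e];f_{[b,e]})$ in order of decreasing $e$. Let $c'$ be obtained from $c$ by deleting the letter $b$. The family $X$ does not involve $b$, so
\[
\FF_c(\lambda(f))=\FF_{c'}(X\times Q),\qquad Q=D_b^{c_b}Y.
\]

The family $Y$ is purely generic. By Lemma \ref{lem:gen}, we have $\Sc_j(Q)=D_b^{c_b}\Sc_j(Y)=0$ for $j\ge1$. Proposition \ref{prop:supp} now gives
\begin{equation}\label{eq:onC}
\FF_c(\lambda(f))=D^{c'}\Sc_k\big((X\times Q)|_\CC\big).
\end{equation}
It is essential to restrict to $\CC$ before filtering $Q$, since the layers of $Q$ need not satisfy the hypothesis of Proposition \ref{prop:supp}.

By the Leibniz rule and Lemma \ref{lem:jac}(2), $Q$ has a filtration indexed by the tuples $(j_e)$ with $0\le j_e\le\m([b,e])$ and $\sum j_e=c_b$. The corresponding layer is defined over the ring $B_1$ of factorizations $f_{[b,e]}=p_eu_e$ with $\deg p_e=j_e$. On it, $P_b=\prod p_e$. Since $[b+1,e]\subset[b,e']$ for $e\le e'$, its factors can be rearranged as $S\times U$, where
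\[
S=\prod_eL([b+1,e];p_e),\qquad U=\prod_eL([b,e];u_e).
\]

Apply Lemmas \ref{lem:pair} and \ref{lem:top}. They show that the contribution of this layer to \eqref{eq:onC} is a quotient of $\FF_{c'}(\lambda(f'))$. The coefficient ring here is the quotient $B_2$ of $B_1$ by the relations $u_e\mid f_{[b+1,e+1]}$, and
\[
f'_{[b,e]}=1,\qquad f'_{[b+1,e]}=p_e\,f_{[b+1,e]}/u_{e-1},\qquad f'_\Delta=f_\Delta\ \text{ otherwise}.
\]
Note that the segments of $S$ have the smallest possible beginning, so the factors are again in a standard order. If $B_2=0$ there is no contribution.

Let $\m'$ be the multi-set underlying $f'$. By induction, $\FF_{c'}(\lambda(f'))$ is filtered by quotients of the rings $(B_2)_{\n'}$, where $\n'$ runs over the cores of $\m'$ with $c(\n')=c'$. No segment of $\n'$ begins at $b$ or at $b+1$. Put
\[
g_{[b+1,e+1]}=u_e,\qquad\n=\n'+\sum_e(\deg u_e)\,[b+1,e+1].
\]
Then $p_{b,e}=p_e$. For $x>b$, the polynomial \eqref{eq:pool} is the same for $(f,\n)$ as for $(f',\n')$. Hence $(B_2)_{\n'}=B_\n$, compatibly with the action of $\Lambda_c$. By \eqref{eq:hall}, every core $\n$ of $\m$ with $c(\n)=c$ arises exactly once in this way.
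\end{proof}

\section{Klyachko models for standard modules}\label{s:mult}

Order $\m=\{\Delta_1,\dots,\Delta_t\}$ by non-increasing ends. Put $A=\C[[s_1,\dots,s_t]]$ and $f_\Delta=\prod_{\Delta_i=\Delta}(T-s_i)$, so that $\lambda(f)$ is the family
\[
\lambda_A=L(\Delta_1)\nu^{s_1}\times\dots\times L(\Delta_t)\nu^{s_t}.
\]
Fix a content $c$ and put $\OO=A\hot\Lambda_c$. In this section we consider only cores with $c(\n)=c$, and matchings with such cores.

\subsection{The supports of the layers}

\subsubsection{}
A \emph{truncation} $\theta$ is a choice of a final part $\Delta_i^\theta$ of each $\Delta_i$, possibly empty or entire, such that the removed letters have total content $c$. It defines a homomorphism $\chi_\theta:\OO\to A$, in which $P_y$ is the product of the $T-s_i$ with $y\in\Delta_i\setminus\Delta_i^\theta$. By the Leibniz rule, $D^c\lambda_A$ has a filtration with layers
\[
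\lambda_A^\theta=L(\Delta_1^\theta)\nu^{s_1}\times\dots\times L(\Delta_t^\theta)\nu^{s_t},
\]
one for each $\theta$. The ring $\OO$ acts on $\lambda_A^\theta$ through $\chi_\theta$, and the factors are in a standard order.

A matching $\mu$ defines a truncation, also denoted $\mu$. It keeps each upper segment $\Delta$, cuts its partner down to $\nu^{-1}\Delta$, and removes the unmatched segments. The \emph{parts} of $\mu$ are its pairs and its unmatched indices. Put
\[
A_\mu=A/(s_i-s_j:(i,j)\in\mu).
\]
This is a power series ring with one variable for each part. The map $\chi_\mu$ identifies $\Spec A_\mu$ with a closed subscheme $Z_\mu$ of $\Spec\OO$. We write $\eta_\mu$ for its generic point.

\begin{lemma}\label{lem:CI}
The ring $A_\n$ is a reduced complete intersection. Its irreducible components are indexed by the matchings $\mu$ with core $\n$, and they map isomorphically onto the $Z_\mu$.
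\end{lemma}

\begin{proof}
Consider a point of $\Spec A_\n$ with values in a field. The roots of $g_\Delta$ select $\n(\Delta)$ of the indices $i$ with $\Delta_i=\Delta$. The remaining relations give \eqref{eq:hall} separately for each value of the $s_i$. Hence the selected segments have distinct unselected right-aligned partners with the same parameters.

It follows that $\Spec A_\n$ is the union of the subschemes $\Spec A_\mu$, where $g_\Delta$ is the product of the $T-s_i$ over the upper copies of $\Delta$. These subschemes are distinct and have dimension $t-|\n|$.

On the other hand, $A_\n$ is obtained from $A$ by adjoining $|\n|$ variables and imposing $2|\n|$ equations. Indeed, we may impose $g_\Delta\mid f_\Delta$ for all $\Delta$, and then, for increasing $x$,
\[
g_{[x+1,e+1]}\ \big|\ p_{x-1,e}\cdot f_{[x,e]}/g_{[x,e]},
\]
where all quotients are taken by Euclidean division. So $A_\n$ is a complete intersection.

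At the generic point of $\Spec A_\mu$, segments with the same end have distinct parameters. In the local ring at this point, the first set of equations therefore determines the $g_\Delta$. The second set then becomes $s_i=s_j$ for $(i,j)\in\mu$, up to units. Thus $A_\n$ is generically reduced. Being Cohen--Macaulay, it is reduced.
\end{proof}

\subsubsection{}
Call a point $\mathfrak q\in\Spec\OO$ \emph{$\theta$-paired} if it contains $\ker\chi_\theta$ and the non-empty segments $\Delta_i^\theta$ can be grouped into pairs $(\Delta,\nu^{-1}\Delta)$ whose two parameters agree at $\mathfrak q$. Every point of $Z_\mu$ is $\mu$-paired.

\begin{lemma}\label{lem:codim}
Suppose that a point of codimension at most one in $Z_\mu$ is $\theta$-paired. Then the multi-sets $\sum_i\Delta_i^\theta$ and $\sum_i\Delta_i^\mu$ are equal.
\end{lemma}

\begin{proof}
Group the indices by the value of $s_i$ at the given point. Each group consists of at most two parts of $\mu$, and in each group $\theta$ and $\mu$ remove the same content. We may therefore assume that $\mu$ has at most two parts.

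Let $\n$ be the core of $\mu$, and write $\sum\Delta_i^\theta=\n'+\nu^{-1}\n'$. Then $\cont\n'=\cont\n$. If $|\n|\le1$, there are at most three segments, so $|\n'|\le1$ and $\n'=\n$.

Otherwise $\n=\{[a_1,e_1],[a_2,e_2]\}$ with $e_1\ge e_2$. There are four segments, so $|\n'|\le2$. If $e_1=e_2$, both segments of $\n'$ end at $e_1$, and the content determines them.

Suppose that $e_1>e_2$. Then $[a_1,e_1]$ is the only segment ending at $e_1$, so $\n'$ contains $[a,e_1]$ for some $a\ge a_1$. By comparing contents, $\n'$ has a second segment. Thus all four segments survive in $\theta$, and the second segment is of the form $[a',e_2]$. Comparing contents again gives $\{a,a'\}=\{a_1,a_2\}$.

If $\n'\ne\n$, then $a=a_2>a_1=a'$. In that case every segment of $\n'+\nu^{-1}\n'$ that ends at $e_2$ begins before $a_2$. This is impossible, since one of them is a final part of $[a_2,e_2]$.
\end{proof}

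\begin{lemma}\label{lem:nonzero}
Each $\eta_\mu$ lies in the support of $\FF_c(\lambda_A)$.
\end{lemma}

\begin{proof}
Extend scalars from $A$ to the fraction field $\kappa$ of $A_\mu$. A truncation that has the same character as $\mu$ over $\kappa$ removes the same letters from each part of $\mu$. In a pair, the letters removed by $\mu$ do not occur in the upper segment. So the truncation is $\mu$, and $\lambda_A^\mu\otimes\kappa$ is a direct summand of $D^c\lambda_A\otimes\kappa$.

Factors that belong to different parts can be interchanged over $\kappa$. Indeed, the standard intertwining operators are rational in the twisting characters \cite[IV.1]{W}, and they are generically invertible. The summand is therefore isomorphic to a product
\[
\nu\sigma_1\times\dots\times\nu\sigma_p\times\sigma_p\times\dots\times\sigma_1,
\]
where the $\sigma_i$ are twists of segment representations. Integration over the closed orbit gives a non-zero $\kappa$-linear $\Sp$-invariant form on this product, as in \cite[Lemma 5.4]{MOS}.
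\end{proof}

\subsection{The multiplicity formula}

\begin{theorem}\label{thm:fam}
There is an isomorphism of $\OO$-modules
\[
\FF_c(\lambda_A)\simeq\bigoplus_{c(\n)=c}A_\n.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:codim}, if $\mu$ and $\mu'$ have different cores, then
\begin{equation}\label{eq:two}
Z_\mu\cap Z_{\mu'}\ \text{ has codimension at least two in }Z_\mu.
\end{equation}

Write the layer attached to $\n$ in Proposition \ref{prop:filt} as $A_\n/N$, where $N$ is an $\OO$-submodule. Let $\mu$ be a matching with core $\n$. By \eqref{eq:two}, $\eta_\mu$ is not in the support of any other layer. By Lemma \ref{lem:nonzero}, it is therefore in the support of $A_\n/N$.

By Lemma \ref{lem:CI}, the localization of $A_\n$ at $\eta_\mu$ has length one, and $A_\n$ embeds in the product of these localizations. So $N$ vanishes at each $\eta_\mu$, and $N=0$.

Finally, $A_\n$ is a Cohen--Macaulay $\OO$-module. By \eqref{eq:two}, for $\n'\ne\n$ the annihilator of $A_{\n'}$ contains an $A_\n$-regular sequence of length two. Hence $\Ext^1_\OO(A_{\n'},A_\n)=0$ \cite[Theorem 16.6]{Ma}, and the filtration splits.
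\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} and Corollary \ref{corA}]
Reducing Theorem \ref{thm:fam} modulo the maximal ideal of $A$ gives
\begin{equation}\label{eq:fiber}
\FF_c(\lambda(\m))\simeq\bigoplus_{c(\n)=c}R(\m,\n).
\end{equation}
Theorem \ref{thmA} follows by summing over $c$ and applying Lemma \ref{lem:count}.

Part (1) of the corollary is immediate. If $\m$ has no repeated segment, each $g_\Delta$ is $1$ or $T$, which gives (2).

For (3), a core satisfies $c(\n)=0$ if and only if $\m=\n+\nu^{-1}\n$, and there is at most one such $\n$. In this case equality holds in \eqref{eq:hall}. The relations \eqref{eq:R} then give $g_\Delta g_{\nu\Delta}=T^{\m(\Delta)}$ for all $\Delta$. By induction on the beginning of $\Delta$, every $g_\Delta$ is a power of $T$. So $R(\m,\n)=\C$.
\end{proof}

\section{Products of ladder representations}\label{s:ladder}

We prove Theorem \ref{thmB}. Let $\Delta_1,\dots,\Delta_t$ be the concatenation of the ladders $\m_1,\dots,\m_l$. This is a standard order on $\m$. Call an index $i$ \emph{glued} if $\Delta_{i+1}$ precedes $\Delta_i$ and both belong to the same $\m_j$.

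For a glued $i$, let $\m^{(i)}$ be obtained by replacing $\Delta_i$ and $\Delta_{i+1}$ with their union and their intersection. A segment that precedes the union or the intersection precedes $\Delta_i$ or $\Delta_{i+1}$, and the same holds with the relation reversed. So the resulting order is standard. By \cite[Theorem 1]{LM}, recalled in \cite[Theorem 10.2]{MOS}, the kernel of $\lambda(\m)\to\pi$ is a sum of submodules $K_i\simeq\lambda(\m^{(i)})$, one for each glued $i$.

\subsection{The symplectic case}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
By Corollary \ref{corA}(3), we may assume that $\m$ is of Speh type. Then $\m$ has an even number of segments of each length. The union $\Delta_i\cup\Delta_{i+1}$ is longer than $\Delta_i$, than $\Delta_{i+1}$ and than their intersection. So $\m^{(i)}$ has an odd number of segments of that length, and it is not of Speh type. The invariant form on $\lambda(\m)$, which is unique up to a scalar, therefore vanishes on every $K_i$.
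\end{proof}

\begin{corollary}\label{cor:pure}
An irreducible product of ladder representations is $\Sp$-distinguished if and only if each of its factors is.
\end{corollary}

\begin{proof}
The `if' part is \cite[Corollary 5.3]{MOS}. The converse is proved in \cite[Lemma 5.9 and Proposition 12.5]{MOS} under Hypothesis 8.6 of that paper. The hypothesis is used there only to know that $\m$ is of Speh type whenever $L(\m)$ is $\Sp$-distinguished. This now follows from Corollary \ref{corA}(3).
\end{proof}

\subsection{General Klyachko subgroups}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
Here $\m$ is a ladder. Every pair of a matching has the form $(i,i+1)$, so a matching is determined by its core. A subset of a ladder is determined by its content, as one sees by repeatedly comparing largest letters. By \eqref{eq:fiber}, $\FF_c(\lambda(\m))$ is one dimensional if $c$ comes from a matching, and is zero otherwise.

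Fix a matching $\mu$ with core $\n$, and put $c=c(\n)$. Let $\phi$ be a non-zero $\Sp$-invariant form on $D^c\lambda(\m)$. By Lemma \ref{lem:count}, it suffices to prove the following for each glued $i$: the form $\phi$ vanishes on $D^cK_i$ if and only if $\Delta_{i+1}$ is matched.

\smallskip
\emph{Suppose that $\Delta_{i+1}$ is matched.} Then $\n$ contains exactly one of $\Delta_i$ and $\Delta_{i+1}$. Assume that $\m^{(i)}$ has a core $\n'$ with $\cont\n'=\cont\n$. Comparing largest letters shows that $\n$ and $\n'$ agree on $\Delta_1,\dots,\Delta_{i-1}$. Comparing smallest letters shows that they agree on $\Delta_{i+2},\dots,\Delta_t$.

So a subset of $\{\Delta_i\cup\Delta_{i+1},\,\Delta_i\cap\Delta_{i+1}\}$ has the content of $\Delta_i$ or of $\Delta_{i+1}$. This is impossible. Thus $\FF_c(K_i)=0$ by \eqref{eq:fiber}, and $\phi$ vanishes on $D^cK_i$.

\smallskip
\emph{Suppose that $\Delta_{i+1}$ is unmatched.} Filter $D^c\lambda_A$ by the Leibniz rule, first treating the factors $i$ and $i+1$ as a single factor. Then refine this coarse filtration to one with layers $\lambda_A^\theta$. Let $V'\subset V$ be the steps with $V/V'=\lambda_A^\mu$. Let $I'\subset I$ be their images in $\FF_c(\lambda_A)$, which is $A_\mu$ by Theorem \ref{thm:fam}.

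Apply Theorem \ref{thm:fam} to $\lambda_A^\theta$, with no letters removed. It shows that the $\Sp$-coinvariants of $\lambda_A^\theta$ are supported on $\theta$-paired points. The ends of a ladder are distinct, so $\theta$ is determined by $\sum_j\Delta_j^\theta$. By Lemma \ref{lem:codim}, for $\theta\ne\mu$ this support meets $Z_\mu$ in codimension at least two.

It follows that $I'=0$, since $A_\mu$ is a domain, and that $A_\mu/I$ is supported in codimension at least two. Moreover, $I$ is a quotient of the coinvariants of $\lambda_A^\mu$. These are cyclic by Corollary \ref{corA}(3) and Nakayama's lemma. So $I$ is a principal ideal, and Krull's principal ideal theorem gives $I=A_\mu$.

After specialization, we see that the first coarse step on which $\phi$ is non-zero is the one containing the layer $\mu$. In this step the middle factor is $D^{c'}(L(\Delta_i)\times L(\Delta_{i+1}))$, where $c'$ is the content that $\mu$ removes from these two segments. If $\phi$ vanished on $D^cK_i$, functoriality of the Leibniz filtration would give
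\[
D^{c'}L(\{\Delta_i,\Delta_{i+1}\})\ne0.
\]

Write $\Delta_{i+1}=[a,e]$ and $\Delta_i=[a',e']$. Since $\Delta_{i+1}$ is removed entirely, $D^{c'}$ begins by removing each of the letters $a,\dots,a'-1$ once. This operation takes both $L(\Delta_i)\times L(\Delta_{i+1})$ and its submodule $L([a,e'])\times L([a',e])$ to $L([a',e'])\times L([a',e])$. It therefore kills their quotient $L(\{\Delta_i,\Delta_{i+1}\})$, which is a contradiction.
\end{proof}

\section{Multi-sets of segments}\label{s:hyp}

\subsection{The hypotheses}
We recall the definitions of \cite[\S8]{MOS}. A \emph{relevant decomposition} of an ordered multi-set cuts every segment into intervals and groups all the resulting intervals into pairs. The following conditions must hold.
\begin{itemize}
\item The two intervals of a pair lie in different segments, and the one in the earlier segment is obtained from the other by applying $\nu$.
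\item Within a segment, a lower interval has its partner in a strictly earlier segment than a higher interval does.
\end{itemize}
A multi-set is \emph{distinguished} if each of its standard orders has a relevant decomposition.

Hypothesis 8.5 of \cite{MOS} asserts that a distinguished multi-set is of Speh type. Hypothesis 8.6 asserts the same when the reflection $\m^\vee$, obtained by $[a,e]\mapsto[-e,-a]$, is also distinguished.

\subsection{The counterexample}

\begin{proof}[Proof of Theorem \ref{thmC}]
The multi-set $\m$ has seven segments, so it is not of Speh type. Also $\m^\vee=\nu^{-1}\m$. It remains to show that $\m$ is distinguished.

Each of the three lists below has a relevant decomposition into single points. In the pairs, $x_i$ denotes the point $x$ of the $i$-th segment. The second list orders the multi-set found by Sharma \cite{Sh}.
\[
\begin{array}{cll}
\mathrm{(a)}&[1],\ [0,1],\ [0]&(1_1,0_2),\ (1_2,0_3)\\[2pt]
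\mathrm{(b)}&[1,2],\ [0,1],\ [0,1],\ [1],\ [0]&(2_1,1_4),\ (1_1,0_2),\ (1_2,0_3),\ (1_3,0_5)\\[2pt]
\mathrm{(c)}&[1],\ [0],\ [0,1],\ [0,1],\ [-1,0]&(1_1,0_3),\ (1_3,0_4),\ (1_4,0_5),\ (0_2,(-1)_5)
\end{array}
\]
In each case, the remaining segments of $\m$ form pairs $([1,2],[0,1])$ or $([0,1],[-1,0])$. In a standard order these can be paired without being cut. So it suffices to show that every standard order of $\m$ contains one of the three lists as a subsequence.

In a standard order, $[1]$ comes before $[0]$. The segment $[1,2]$ comes before all copies of $[0,1]$, and $[-1,0]$ comes after all of them. If a copy of $[0,1]$ lies between $[1]$ and $[0]$, we find (a). Otherwise each of the three copies lies before $[1]$ or after $[0]$. If two of them lie before $[1]$, we find (b). If two of them lie after $[0]$, we find (c).
\end{proof}

\end{document}
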